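\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\wick}[1]{{:}#1{:}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Deficiency of Change-Point Tests for LRD Data]
{Deficiency of Change-Point Tests for Long-Range Dependent Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Gaussian noise with correlations of order $k^{-D}$, $0<D<1$, the Wilcoxon
change-point test is known to have asymptotic relative efficiency (ARE) $1$ with
respect to the CUSUM test. We determine the next term, for a class of processes
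containing fractional Gaussian noise and FARIMA. To match a CUSUM test based on $n$
observations, the Wilcoxon test needs $(\Delta+o(1))\,n^{\max(D,1-D)}$ additional
observations, and we identify $\Delta$. At small levels, $\Delta>0$ if $D>1/2$.
If $D\le 1/2$, then $\Delta<0$ for changes in an explicit interval around the middle
of the sample, so that ranks beat the CUSUM test on Gaussian data by an unbounded
number of observations. For monotone transformations of Gaussian noise we also prove
the sharp bound ${\rm ARE}\ge(8/9)^{1/D}$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The slow fluctuations of a long-range dependent (LRD) time series look much like changes
in level, so a change-point test has little information to spare. One would like to know
how much is lost when the observations are replaced by their ranks. The two standard
procedures are the CUSUM test, studied for LRD data by Horv\'ath and Kokoszka (1997), and
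the Wilcoxon change-point test, whose limit under the null hypothesis was found by
Dehling, Rooch and Taqqu (2013).

Dehling, Rooch and Taqqu (2017) derived a formula for the asymptotic relative efficiency
(ARE) of these tests. For Gaussian LRD data it gives the value $1$, against $3/\pi$ for
independent Gaussian data. The same tie occurs for tests of Kolmogorov--Smirnov and
Cram\'er--von Mises type (Tewes, 2017) and for rank tests with general scores (Betken and
Wendler, 2022). For M-estimators it goes back to Beran (1991). These results do not say
which of the tied procedures is better.

The classical way to break such a tie is the \emph{deficiency} of Hodges and Lehmann
(1970), that is, the difference of the sample sizes needed for a given power. For rank
tests and independent data it was computed by Albers, Bickel and van Zwet (1976) and by
Bickel and van Zwet (1978). For LRD data, the closest results known to us are the stochastic
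expansions of Ho and Hsing (1996) and Koul and Surgailis (1997); see also Betken and
D\"uker (2022), and Dehling, Rooch and Wendler (2017) for the Hermite expansion of the
Wilcoxon kernel. Such expansions describe the difference of two statistics. The difference
of their rejection probabilities can be much smaller, and for a change-point test it
depends on how the location of a maximum reacts to a perturbation.

In this paper we expand the power of both tests to second order, for every value
$D\in(0,1)$ of the memory parameter. If $n_W$ and $n_C$ are the sample sizes that the two
tests need for a given level and power, we show in Theorem~\ref{th:def} that
\[
 n_W-n_C=(\Delta+o(1))\,n_C^{\max(D,1-D)}
\]
as the height of the shift tends to zero. The statement ${\rm ARE}=1$ says only that this
difference is $o(n_C)$. Theorem~\ref{th:sign} evaluates $\Delta$ at small levels and shows
that the exponent is exact for every $D$. When $D>1/2$, the CUSUM test wins. When
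$D\le1/2$, the Wilcoxon test wins for changes near the middle of the sample and loses for
early and late changes. Section~\ref{sec:are} gives the sharp lower bound for the ARE when
the noise is a monotone function of a Gaussian process.

The second-order results concern Gaussian noise with the spectral density
(\ref{eq:spec}) below. This is more than is needed at first order. We determine the sign
of $\Delta$ only for sufficiently small levels.

Except in Section~\ref{sec:are}, the observations are
\begin{equation}
 X_i=\mu+\xi_i+h\,1_{\{i>[n\tau]\}},\qquad 1\le i\le n,
\end{equation}
where $0<\tau<1$. The process $(\xi_i)$ is stationary and Gaussian, with mean $0$,
variance $1$, covariance function $\rho$ and spectral density
\begin{equation}
 |1-e^{ix}|^{D-1}f_0(x),\qquad 0<D<1,
\label{eq:spec}
\end{equation}
where $f_0$ is positive, $2\pi$-periodic and twice continuously differentiable. This covers
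fractional Gaussian noise and the stationary invertible FARIMA$(p,d,q)$ processes with
$d=(1-D)/2$. We put
\[
 H=1-D/2,\qquad D_*=\min(D,1-D),\qquad \epsilon=A\,n^{-D/2},
\]
where $A>0$ is defined by $\Var(\xi_1+\dots+\xi_n)\sim A^2n^{2H}$. For $0\le t\le1$ let
\[
 D_n(t)=\frac1{n^2\epsilon}\sum_{i\le nt<j}(X_j-X_i),\qquad
 W_n(t)=\frac{2\sqrt\pi}{n^2\epsilon}\sum_{i\le nt<j}\Big(1_{\{X_i\le X_j\}}-\frac12\Big).
\]
As in the ARE calculation of Dehling, Rooch and Taqqu (2017), we test $h=0$ against $h>0$.
The CUSUM test rejects for large $\sup_tD_n(t)$ and the Wilcoxon test for large
$\sup_tW_n(t)$. We write $P_c$ for probabilities under the local alternative $h=c\,\epsilon$.

\section{Power of the CUSUM Test under Local Alternatives}

We write $\varphi$ and $\Phi$ for the standard normal density and distribution function,
and $\|\cdot\|_m$ for the $L^m(P)$ norm. The supremum norm and the H\"older seminorm of order
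$1/2$ on $[0,1]$ are $|\cdot|_\infty$ and $|\cdot|_{1/2}$. A signed measure on $[0,1]$ is
identified with its distribution function. The letter $C$ denotes constants whose value may
change.

The notation $Y_n\prec b_n$ means that $\|Y_n\|_m=O(n^\iota b_n)$ for all $m\geq 1$ and
$\iota>0$. Such bounds can be multiplied, and they survive maxima over polynomially many
variables. They imply $|Y_n|\le n^\iota b_n$ \emph{with overwhelming probability}, that is,
outside an event of probability $O(n^{-m})$ for every $m$. All bounds as $n\to\infty$ are
uniform for $(q,c)$ in compact subsets of $(0,\infty)\times\R$, where $q$ is the critical
value.

We first realize all processes on one Gaussian space. Let $\omega$ be a white noise on
$\R\times(0,\infty)$, and let $\cH$ be the corresponding $L^2$ space, with norm $\|\cdot\|$.
For $g\in\cH$, we denote the Wiener integral by $\omega(g)$ and the shifted noise by
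$\omega+g$. Fix a smooth function $\chi\not\equiv0$ with compact support. The wavelet-type
integral
\[
 B(t)=\int_0^\infty\!\!\int_\R\Big(\chi\Big(\frac{t-x}u\Big)-\chi\Big(\frac{-x}u\Big)\Big)
 u^{H-1}\,\omega(dx,du)
\]
is self-similar with stationary increments. It is therefore a fractional Brownian motion with
Hurst parameter $H$, and we normalize $\chi$ so that $EB(1)^2=1$. For $0<r\le1$, let $\cF_r$ be
generated by $\omega$ on $\{u\ge r\}$. Then $B_r=E(B\mid\cF_r)$ is smooth and $y_r=B_r'$ is
stationary. Integration over $u$ gives
\begin{equation}
\begin{gathered}
 |\Cov(y_r(s),y_r(t))|\le C(r+|s-t|)^{-D},\qquad Ey_r'(s)^2\le Cr^{-2-D},\\
 E\big((B-B_r)(t)-(B-B_r)(s)\big)^2\le C\min(r,|t-s|)^{2H}.
\end{gathered}
\label{eq:scales}
\end{equation}

The variables $\xi_i^0=n^H(B(i/n)-B((i-1)/n))$ form fractional Gaussian noise. Its spectral
density is proportional to $|1-e^{ix}|^2\sum_k|x+2\pi k|^{D-3}$, and so has the form
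(\ref{eq:spec}). The square root of the ratio of the two spectral densities is of class $C^2$,
hence its Fourier coefficients satisfy $\sum|ja_j|<\infty$. We may thus take
$\xi_i=\sum_ja_j\xi^0_{i-j}$, and then $A=\sum a_j$. Consequently
\begin{equation}
 \sup_{0\le t\le 1}\Big|\frac1{n\epsilon}\sum_{1\le i\le nt}\xi_i-B(t)\Big|\prec n^{-H}.
\label{eq:sums}
\end{equation}
Moreover $\rho$, and the covariance function $\rho_r$ of $E(\xi_i\mid\cF_r)$, satisfy
\begin{equation}
 |\rho(k)|\le C(1+|k|)^{-D},\qquad |\rho_r(k)|\le C(nr+|k|)^{-D}\quad(r\ge1/n).
\label{eq:rho}
\end{equation}

Put $Z(t)=tB(1)-B(t)$ and $\phi_\tau(t)=\min(t,\tau)-t\tau$. We use two kinds of shifts of
$\omega$.

First, let $f$ vanish outside $(0,1)$, be continuous, and have a derivative of bounded
variation. Then $-f$ lies in the Cameron--Martin space of $B$, whose squared norm is a
constant times $\int|\hat f(z)|^2|z|^{2H+1}dz$. So there is $g_f\in\cH$, linear in $f$, such
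that the shift by $g_f$ adds $f$ to $Z$. If $f$ is supported in an interval of length $u$ and
$f'$ has total variation $L$, then $|\hat f(z)|\le L\min(u^2,z^{-2})$, whence
\begin{equation}
 \|g_f\|\le CLu^{1-H}.
\label{eq:cm}
\end{equation}

Second, choose a rectangle in $\{u\ge1\}$ on which $\chi''((t-x)/u)>0$ for all $t\in[0,1]$.
Let $g_0$ be its indicator, normalized so that $\|g_0\|=1$, and let $N=\omega(g_0)$. The shift
by $g_0$ adds $\int_0^tv$ to $B(t)$ and to every $B_r(t)$, where $v$ is smooth with compact
support and $v'>0$ on $[0,1]$. It adds to $Z$ the function
\[
 w(t)=t\int_0^1v-\int_0^tv\;\asymp\; t(1-t).
\]
It adds $\epsilon v_{n,i}$ to $\xi_i$, where $v_{n,i}=v(i/n)+O(1/n)$ and, for large $n$,
$v_{n,i+1}-v_{n,i}\ge1/(Cn)$ for $1\le i<n$.

For $q>0$ and $c\in\R$, define
\[
 V(t)=\frac{Z(t)+c\,\phi_\tau(t)-q}{w(t)},\qquad M=\max_{0<t<1}V(t),
\]
and let $\hat t$ be the smallest maximizer. The shift by $\theta g_0$ adds the constant $\theta$
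to $V$. Hence $M-N$, $\hat t$ and $\omega^*=\omega-Mg_0$ are functions of $\omega-Ng_0$, and
are independent of $N$. It follows that
\[
 \Pi(q,c):=P\big(\sup_t(Z(t)+c\,\phi_\tau(t))>q\big)=P(M>0)=E\,\Phi(M-N).
\]
Let $\lambda\ge q+|c|$ and $\ell=\lambda/q$. If $|B|_{1/2}\le\lambda$, then
$|Z|\le C\lambda\sqrt w$ and $M\ge V(1/2)\ge-C\lambda$. Therefore
\begin{equation}
 1/w(\hat t)\le C\ell^2,\qquad |M|\le C\ell\lambda ,
\label{eq:bulk}
\end{equation}
with $C$ independent of $q$ and $c$. The same holds for $B_r$ in place of $B$. It also holds
if we add to $Z$ a function $R$ with $R(0)=R(1)=0$ and $|R|_{1/2}\le\lambda$. In particular,
$1/w(\hat t)$ and $M$ have all moments. We set
\[
 \Gamma=\frac{\varphi(M-N)}{w(\hat t)},\qquad p=p(q,c)=E\,\Gamma,\qquad dQ=\frac{\Gamma}{p}\,dP .
\]
One may think of the $Q$-law of $\omega^*$ as the conditional law of $\omega$ given
$\sup(Z+c\phi_\tau)=q$.

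\begin{theorem}\label{th:cusum}
The function $\Pi$ is continuously differentiable, with $\partial_q\Pi=-p$ and
$\partial_c\Pi=p\,E_Q\phi_\tau(\hat t)$. Moreover,
\[
 \big|P_c\big(\sup_tD_n(t)>q\big)-\Pi(q,c)\big|\prec n^{-H}.
\]
\end{theorem}

Since $H>D_*$, the error is $o(n^{-D_*})$. The next lemma says that $V$ rarely comes close to
its maximum far from $\hat t$. It is a quantitative form of the uniqueness of the maximizer
(Kim and Pollard, 1990), in the spirit of Gaussian anti-concentration inequalities (see
Chernozhukov, Chetverikov and Kato, 2015).

\begin{lemma}\label{le:tie}
Let $d(x)=\sup\{|t-\hat t|:V(t)\ge M-x\}$, and let $Y=1$ or $Y=\varphi(M-N)$. For $x\ge0$,
$0<u\le1$ and $\lambda\ge1$,
\[
 E\big(Y;\,d(x)>u\big)\le C\lambda\,x\,u^{-H}EY+Cu^{-1}e^{-\lambda^2/2},
\]
with $C$ independent of $q$ and $c$. In particular, the maximizer of $V$ is a.s.\ unique.
\end{lemma}

{\em Proof.} Partition $[0,1]$ into at most $3/u$ intervals of length at most $u/2$, and let
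$I$ be one of them. Let $b$ equal $1$ on $I$ and decrease linearly to $0$ at distance $u/2$
from $I$. The shift by $g=g_{wb}-g_0$ adds $b-1$ to $V$, and $\|g\|\le Cu^{-H}$ by
(\ref{eq:cm}). We may assume $b\not\equiv1$ on $[0,1]$, since otherwise $\hat t\in I$ implies
$d(x)\le u$. Put $\vartheta=\omega(g)/\|g\|$ and condition on the part of $\omega$ orthogonal
to $g$.

Increasing $\vartheta$ leaves $V$ unchanged on $I$ and does not raise it anywhere. So
$\{\hat t\in I\}$ is a half-line in $\vartheta$, with left end $\vartheta_0$ say, and $M$ is
constant on it. If in addition $d(x)>u$, then $V(t)\ge M-x$ at some $t$ with $b(t)=0$.
Decreasing $\vartheta$ by more than $x\|g\|$ then moves the maximizer out of $I$. Hence
$\vartheta\le\vartheta_0+x\|g\|$.

On the half-line, $N$ is affine in $\vartheta$ with slope at most $1$ in absolute value. Thus
$k(\vartheta)=Y\varphi(\vartheta)$ satisfies $|(\log k)''|\le2$. Call $\vartheta$ good if
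$|\vartheta|\le\lambda$ and, in the case $Y=\varphi(M-N)$, also $|M-N|\le\lambda$. At a good
point $|(\log k)'|\le2\lambda$, and so
\[
 k(\vartheta)\le C\lambda\int_\vartheta^{\vartheta+1/\lambda}k
 \le C\lambda\int_{\vartheta_0}^\infty k .
\]
The good points therefore contribute at most $C\lambda x\|g\|\,E(Y;\hat t\in I)$ to
$E(Y;\,\hat t\in I,\,d(x)>u)$. The other points contribute at most $Ce^{-\lambda^2/2}$. Now sum
over $I$. For uniqueness, take $x=0$ and let $\lambda\to\infty$. \hfill$\Box$

\medskip
{\em Proof of Theorem~\ref{th:cusum}.} Since the maximizer is unique, $M$ a.s.\ has the partial
derivatives $-1/w(\hat t)$ in $q$ and $\phi_\tau(\hat t)/w(\hat t)$ in $c$, and $\hat t$ is
a.s.\ continuous at each given $(q,c)$. By (\ref{eq:bulk}) and dominated convergence, we may
differentiate $E\Phi(M-N)$ under the expectation, and the derivatives are continuous. By
(\ref{eq:sums}), $|D_n-Z-c\phi_\tau|_\infty\prec n^{-H}$. The last claim follows because $\Pi$
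is locally Lipschitz in $q$. \hfill$\Box$

\section{Power of the Wilcoxon Change-Point Test under Local Alternatives}

Put $\Psi=2\sqrt\pi\,(\Phi-\frac12)$ and $\psi(x)=\Psi(x)-x$. We have
\begin{equation}
 E\Psi(x+s\xi_0)=\Psi\big(x/\sqrt{1+s^2}\big),\qquad
 \Psi(x/\sqrt2)=x-\frac{x^3}{12}+O(|x|^5).
\label{eq:psi}
\end{equation}
Hence $\psi$ has Hermite rank $3$ and $\psi'$ has Hermite rank $2$. For $D\ge1/2$, let
\[
 \sigma^2=\sum_{k\in\mathbb Z}\Cov(\psi(\xi_0),\psi(\xi_k))
 =\sum_{k\in\mathbb Z}\Big(2\arcsin\frac{\rho(k)}2-\rho(k)\Big).
\]
This number is positive. Indeed, it is a positive combination of the sums $\sum_k\rho(k)^l$,
$l=3,5,\dots$, and each of these is a positive multiple of a convolution power of the spectral
density at $0$.

Two constants enter the expansion. The first comes from the cubic term in (\ref{eq:psi}). Let
$S_0$ be Lebesgue measure, let $S_1=dB$, and let $S=(S_2,S_3)$ be a pair of signed measures
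with densities. For $\theta\in\R$, put $\mu_\theta=c\,1_{(\tau,1]}+\theta v$ and
\[
 S_l^\theta=\sum_{j=0}^l\binom lj\mu_\theta^{\,l-j}S_j,\qquad
 \cR(t,\theta;S)=\sum_{l=0}^3(-1)^l\binom3lS_l^\theta([0,t])\,S_{3-l}^\theta((t,1]).
\]
Integrals with respect to $dB$ are defined by integration by parts. If every $S_l^\theta$ had
density $y^l$, then $\cR$ would equal $\int_0^t\int_t^1(y(s')-y(s))^3\,ds'\,ds$. Let $S^r$ be
the pair whose densities are the Wick powers $\wick{y_r^2}=y_r^2-Ey_r^2$ and
$\wick{y_r^3}=y_r^3-3y_rEy_r^2$. For $D\le1/2$ we define, with $r$ running through the powers
of $1/2$,
\[
 K_{1,r}=-\frac1{12}E_Q\,\cR(\hat t,-M;S^r),\qquad K_1(q,c)=\lim_{r\to0}K_{1,r}.
\]

The second constant comes from the noise that ranking adds. Let $e_1,e_2,\dots$ be the Schauder
functions, so that $\sum_ie_i(s)e_i(t)=\min(s,t)-st$. The $2^j$ functions of level $j$ have
disjoint supports, and $|e_i|_\infty\|g_{e_i}\|\le C2^{-jD/2}$ by (\ref{eq:cm}). Hence
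\[
 \cB(t)=\sum_ie_i(t)\,\omega(g_{e_i})
\]
converges uniformly, and the supremum of the tail from level $j$ on is
$O(\sqrt j\,2^{-jD/2})$ in every $L^m$. The same holds for the process $\cB^*$ computed from
$\omega^*$. For $D\ge1/2$ we define
\[
 K_2(q,c)=\frac{\sigma^2}2\,E_Q\,\cB^*(\hat t).
\]

\begin{theorem}\label{th:wil}
Assume (\ref{eq:spec}). The function
\[
 K=\begin{cases}A^2K_1&\text{for }D<1/2,\\ A^2K_1+A^{-2}K_2&\text{for }D=1/2,\\
 A^{-2}K_2&\text{for }D>1/2\end{cases}
\]
is well defined and continuous on $(0,\infty)\times\R$. There is $\kappa>0$ such that, locally
uniformly in $(q,c)$,
\[
 P_c\big(\sup_tW_n(t)>q\big)=\Pi(q,c)+n^{-D_*}p(q,c)K(q,c)+O(n^{-D_*-\kappa}).
\]
\end{theorem}

\begin{remark}{\rm
(i) For $D>1/3$, the difference $W_n-D_n$ is dominated by a Brownian term of size
$n^{(D-1)/2}$, which is much larger than $n^{-D_*}$. The main point of the proof is that this
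term acts on the power only through its variance, although it depends on $D_n$.
\\[1mm]
(ii) This explains why the transition occurs at $D=1/2$, and not at the value $1/3$ which
appears in the stochastic expansion of Koul and Surgailis (1997).
}\end{remark}

We prepare the proof with four lemmas. Put
\[
 \delta=\frac1{\epsilon\sqrt n},\qquad \gamma=\epsilon^2+\delta^2\asymp n^{-D_*},\qquad
 \eta=\epsilon^2+\delta ,
\]
and note that $n^{-H}\le C\epsilon\gamma$. We use the Gaussian Poincar\'e inequality
$\|F-EF\|_m\le C_m\big\|\,\|\nabla F\|\,\big\|_m$ for Hilbert-valued functionals, where $\nabla$
is the Malliavin derivative; see Nualart (2006, Section~1.5). If $F$ is orthogonal to the
chaoses of order less than $l$, iteration gives
\begin{equation}
 \|F\|_m\le C_{m,l}\big\|\,\|\nabla^lF\|\,\big\|_m .
\label{eq:poinc}
\end{equation}
Let $\zeta$ be a centered stationary Gaussian sequence with covariance function $\rho_\zeta$,
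and suppose that $Ef^{(j)}(\zeta_0)=0$ for $j<l$. For $J\subset\{1,\dots,n\}$ and numbers
$|z_i|\le1$, (\ref{eq:poinc}) yields a moment bound of the kind proved by Taqqu (1977):
\begin{equation}
 \Big\|\sum_{i\in J}z_if(\zeta_i)\Big\|_m\le C_{m,l}\sup|f^{(l)}|\,
 \Big(|J|\sum_{|k|<n}|\rho_\zeta(k)|^l\Big)^{1/2}.
\label{eq:mom}
\end{equation}

Let $S^{(n)}=(S_2^{(n)},S_3^{(n)})$ have the densities $-4\psi'(\xi_i)/\epsilon^2$ and
$-12\psi(\xi_i)/\epsilon^3$ on $((i-1)/n,i/n]$. Conditioning on $\cF_r$ replaces $\psi$ by a
Gaussian convolution of $\psi$, which preserves the hypotheses of (\ref{eq:mom}). By
(\ref{eq:rho}) we thus get, for $l=2,3$ and $1/n\le r\le1$,
\begin{equation}
 |S_l^{(n)}|_{1/2}\prec n^{(lD-1)_+/2},\qquad
 |E(S_l^{(n)}\mid\cF_r)|_{1/2}\prec r^{-(lD-1)_+/2}.
\label{eq:holder}
\end{equation}
In particular, $\epsilon^2|S^{(n)}_2|_{1/2}\prec\gamma$ and
$\epsilon^2|S^{(n)}_3|_{1/2}\prec\eta$. Put
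\[
 R(t,\theta)=-\frac{\epsilon^2}{12}\cR(t,\theta;S^{(n)}),\qquad
 R^0(t)=-\frac{\epsilon^2}{12}\big(tS^{(n)}_3([0,1])-S^{(n)}_3([0,t])\big).
\]
The function $R(t,\theta)$ is a cubic polynomial in $\theta$, and $R^0$ is the part of it that
involves $S_3^{(n)}$. Hence, for any random $\theta\prec1$,
\begin{equation}
 |R(\cdot,\theta)|_{1/2}\prec\eta,\qquad |\partial_\theta R(\cdot,\theta)|_\infty\prec\gamma,\qquad
 |R(\cdot,\theta)-R^0|_\infty\prec\gamma .
\label{eq:Rbounds}
\end{equation}

Let $W_n(t,\theta)$ be the Wilcoxon process under $P_c$, computed from $\omega+\theta g_0$. For
large $n$ it is nondecreasing in $\theta$, because $v_{n,i}$ increases with $i$.

\begin{lemma}\label{le:exp}
We have
\[
 \sup_{0\le t\le1,\ |\theta|\le(\log n)^3}
 \big|W_n(t,\theta)-Z(t)-c\,\phi_\tau(t)-\theta w(t)-R(t,\theta)\big|\prec\epsilon\gamma .
\]
\end{lemma}

{\em Proof.} Let $b=n^{-5}$. Increasing $\theta$ by $n^{-2}$ increases each $X_j-X_i$, $i<j$, by
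at least $nb$. Up to an exponentially small error, $W_n(t,\theta)$ therefore lies between the
values at $\theta\pm n^{-2}$ of the statistic with kernel $\Psi((X_j-X_i)/b)$. By monotonicity,
it suffices to treat this smoothed statistic, with bounds that are uniform in a nonrandom pair
$(t,\theta)$.

Write $X_i=\mu+\xi_i+m_i$, with nonrandom $m_i\prec\epsilon$. The smoothed statistic equals
\[
 \frac{1}{n^2\epsilon}\,\frac2{\sqrt\pi}\int_0^\infty e^{-b^2z^2/2}\,
 {\rm Im}\Big(\overline{\sum_{i\le nt}e^{izm_i}e^{iz\xi_i}}\;\sum_{j>nt}e^{izm_j}e^{iz\xi_j}\Big)
 \frac{dz}z .
\]
Split $e^{izx}=e^{-z^2/2}(1+izx)+f_z(x)$, so that $f_z$ has Hermite rank at least $2$. For
numbers $|z_i|\le1$ we claim that
\begin{equation}
 \sum_{i\le n} z_i\xi_i\prec n\epsilon,\qquad
 \sum_{i\le n} z_if_z(\xi_i)\prec n\epsilon\sqrt\gamma\,\min(z^2,1).
\label{eq:lin}
\end{equation}
Since $n\sum_{|k|<n}\rho(k)^2\prec n^2\epsilon^2\gamma$, both bounds follow from (\ref{eq:mom})
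when $z\le1$. For $z>1$ we use that the spectral density is bounded below. In law,
$\xi_i=\zeta_i+s\zeta_i'$ with $s>0$, where the $\zeta_i'$ are independent standard normal
variables, independent of a stationary Gaussian sequence $\zeta$. The function
$\bar f(x)=Ef_z(x+s\zeta_0')$ has $|\bar f''|\le C$, so (\ref{eq:mom}) applies to
$\bar f(\zeta_i)$. Given $\zeta$, the differences $f_z(\xi_i)-\bar f(\zeta_i)$ are independent
and centered, with bounded moments. They contribute $O(\sqrt n)$, which proves (\ref{eq:lin}).

By (\ref{eq:lin}), the term with two factors $f_z$ is $\prec\epsilon\gamma$. All other terms
carry a factor $e^{-z^2/2}$, so we may drop $e^{-b^2z^2/2}$ there. In these terms we expand
$e^{izm_i}$ and $e^{izm_j}$ in powers of $z$. Count each factor $m_i$, $m_j$, $\xi_i$, $\xi_j$
outside $f_z$ as having degree one. By (\ref{eq:lin}), the terms without $f_z$ of degree at
least $4$ are $\prec\epsilon^3$. The terms with one factor $f_z$ and degree at least $2$ are
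$\prec\epsilon^2\sqrt\gamma$. Both bounds are at most $\epsilon\gamma$.

To integrate the remaining terms, we use
\[
 \frac2{\sqrt\pi}\int_0^\infty e^{-z^2/2}\,{\rm Im}f_z(x)\,\frac{dz}z=\psi(x)
\]
and its derivative in $x$. With $m_{ij}=m_j-m_i$, the result is $(n^2\epsilon)^{-1}$ times the
sum over $i\le nt<j$ of
\begin{align*}
 &(m_{ij}+\xi_j-\xi_i)-\tfrac1{12}\big(m_{ij}^3+3m_{ij}^2(\xi_j-\xi_i)-6m_{ij}\xi_i\xi_j\big)\\
 &\qquad+\psi(\xi_j)-\psi(\xi_i)+(m_{ij}-\xi_i)\psi'(\xi_j)+(m_{ij}+\xi_j)\psi'(\xi_i).
\end{align*}
Now replace $m_i$ by $\epsilon\mu_\theta$, and use (\ref{eq:sums}) and summation by parts. The
first bracket gives $Z+c\phi_\tau+\theta w$ and the rest gives $R(t,\theta)$, with errors
$\prec n^{-H}$. \hfill$\Box$

\medskip
For a function $R$ with $R(0)=R(1)=0$ and $|R|_{1/2}<\infty$, put $M(R)=\max(V+R/w)$ and
$F(R)=\Phi(M(R)-N)$. In the next lemma the perturbations may depend on $\omega$ in any way.

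\begin{lemma}\label{le:taylor}
Let $R$ and $R'$ be random functions vanishing at $0$ and $1$. Suppose that
$|R|_{1/2}+|R'|_{1/2}\prec\eta$ and $|R-R'|_\infty\prec\eta s$, where $1/n\le s\le1$. Then
\[
 E\big|F(R)-F(R')-\Gamma\,(R-R')(\hat t)\big|\prec\eta^2s^D .
\]
\end{lemma}

{\em Proof.} Let $t_1$ and $t_2$ maximize $V+R/w$ and $V+R'/w$. With overwhelming probability,
$w\ge n^{-\iota}$ at $\hat t$, $t_1$ and $t_2$, by (\ref{eq:bulk}). So division by $w$ does not
affect our bounds. The difference $M(R)-M(R')$ lies between the values of $U=(R-R')/w$ at $t_1$
and $t_2$.

With overwhelming probability, $V(t_i)\ge M-n^\iota\eta|t_i-\hat t|^{1/2}$. For dyadic
$u\in[n^{-9},1]$, Lemma~\ref{le:tie} with $\lambda=\log n$ therefore gives
\[
 P(u<|t_i-\hat t|\le2u)\prec\eta\,u^{1/2-H}.
\]
On this event $|U(t_i)-U(\hat t)|\prec\eta\min(u^{1/2},s)$. Distances below $2n^{-9}$ contribute
less than the asserted bound. Since $1/2<H<1$, we obtain
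\[
 E|M(R)-M(R')-U(\hat t)|\prec\eta^2\sum_u\min(u^{1/2},s)\,u^{1/2-H}\le C\eta^2s^{2-2H}
 =C\eta^2s^D.
\]
Finally, $M(R)$ and $M(R')$ are within $\prec\eta$ of $M$ and within $\prec\eta s$ of each
other. Linearizing $\Phi$ at $M-N$ thus costs $\prec\eta^2s$. \hfill$\Box$

\medskip
The variable $\Xi(S)=\Gamma\,\cR(\hat t,-M;S)$ is affine in $S$. With $t=\hat t$, $I=[0,t]$,
$J=(t,1]$ and $\theta=-M$, its linear part is
\begin{align*}
 \Xi_1(U)=\Gamma\Big\{tU_3(J)-(1-t)U_3(I)&+3\int_J\big(t\mu_\theta-S_1^\theta(I)\big)\,dU_2\\
 &+3\int_I\big(S_1^\theta(J)-(1-t)\mu_\theta\big)\,dU_2\Big\}.
\end{align*}
We now show that fine scales of $U$ contribute little to its expectation. The dependence on
$q$ is made explicit for use in Section~\ref{sec:def}.

\begin{lemma}\label{le:dec}
Let $U=(U_2,U_3)$ be random measures with densities, such that $E(U\mid\cF_r)=0$. Let $b>0$,
$\lambda\ge q+|c|+1$ and $\ell=\lambda/q$, and suppose that $\ell^3\lambda^2r^H\le1$. Let
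$\Omega$ be the event on which
\[
 |N|,\ |B|_{1/2},\ |B_r|_{1/2}\le\lambda,\qquad |B-B_r|_\infty\le\lambda r^H,\qquad
 \lambda|U_2|_{1/2}+|U_3|_{1/2}\le b .
\]
Put $\bar b=b+\big\|\,|U_2|_{1/2}+|U_3|_{1/2}\big\|_4$. Then, with $C$ independent of $q$ and $c$,
\[
 |E\,\Xi_1(U)|\le C\ell^C\lambda^2\,b\,r^{1/2}\,p
 +C(\ell\lambda)^C\,\bar b\,\big(P(\Omega^c)^{1/2}+r^{-1}e^{-\lambda^2/2}\big).
\]
\end{lemma}

{\em Proof.} Define $M_r$, $\hat t_r$ and $\Xi_1^r$ with $B_r$ in place of $B$. Since $N$ is
$\cF_r$-measurable, $\Xi_1^r$ is an $\cF_r$-measurable linear functional. Hence
$E\,\Xi_1^r(U)=0$, and it suffices to bound $E|\Xi_1(U)-\Xi_1^r(U)|$. By (\ref{eq:bulk}) and
H\"older's inequality, the contribution of $\Omega^c$ is covered by the last term of the
assertion.

On $\Omega$, (\ref{eq:bulk}) gives $|M-M_r|\le x$ and $V(\hat t_r)\ge M-2x$, where
$x=C\ell^2\lambda r^H$. It also gives $|M-N|\le C\ell\lambda$, so that
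\[
 \varphi(M_r-N)=\varphi(M-N)\big(1+O(\ell^3\lambda^2r^H)\big).
\]
The expression in braces in $\Xi_1(U)$ is at most $C\ell b$. It is $1/2$-H\"older in $t$ with
constant $C\ell b$, and it changes by at most $Cx|U_2|_{1/2}$ when $(B,M)$ is replaced by
$(B_r,M_r)$. Thus, on $\Omega$,
\[
 |\Xi_1(U)-\Xi_1^r(U)|\le C\ell^Cb\,\varphi(M-N)\big(d(2x)^{1/2}+\lambda^2r^H\big).
\]
We have $E\varphi(M-N)\le Cp$. Summing Lemma~\ref{le:tie} over dyadic $u\in[r,1]$, and using
$H>1/2$, we get
\[
 E\big(\varphi(M-N)\,d(2x)^{1/2}\big)\le C\ell^2\lambda^2r^{1/2}p+Cr^{-1}e^{-\lambda^2/2}.
\]
This proves the lemma. \hfill$\Box$

\medskip
By (\ref{eq:scales}) and Gaussian concentration, the conditions on $N$, $B$ and $B_r$ in
$\Omega$ fail with probability at most $Cr^{-1}e^{-\lambda^2/C}$. Take $\lambda=\log n$ and
$1/n\le r\le n^{-\kappa}$, for some $\kappa>0$. We conclude that
\begin{equation}
 E(U\mid\cF_r)=0\ \text{ and }\ |U_2|_{1/2}+|U_3|_{1/2}\prec b
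 \quad\text{imply}\quad |E\,\Xi_1(U)|\prec b\,r^{1/2}.
\label{eq:dec}
\end{equation}

\begin{lemma}\label{le:K1}
Let $D\le1/2$. Suppose that $q\ge1/C_0$, $|c|\le C_0q$ and $p\ge e^{-C_0q^2}/C_0$. Then $K_1$
exists, and for dyadic $r\le\min(q^{-10},r_0)$,
\[
 |K_1-K_{1,r}|\le Cq^5r^{1/4}\log^C(1/r),
\]
where $r_0>0$ and $C$ depend on $q$ and $c$ only through $C_0$.
\end{lemma}

{\em Proof.} Wick powers are martingales, so $U=S^{r/2}-S^r$ satisfies $E(U\mid\cF_r)=0$. By
(\ref{eq:scales}), $\|S_l^r(J)\|_2\le C|J|^{1/2}r^{-1/4}$ for $l=2,3$ and every interval $J$. By
hypercontractivity, $|S_l^r(J)|\le\lambda^l|J|^{1/2}r^{-1/4}$ outside an event of probability
$Ce^{-\lambda^2/C}$. We apply this to the intervals with endpoints in $r\mathbb Z$. For shorter
intervals we use the bound $|y_r|_\infty\le\lambda r^{-D/2}$, which fails with probability at most
$Cr^{-1}e^{-\lambda^2/C}$. Thus Lemma~\ref{le:dec} applies with $b=C\lambda^3r^{-1/4}$ and
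$P(\Omega^c)\le Cr^{-2}e^{-\lambda^2/C}$, and $\bar b$ is polynomial in $\lambda$ and $1/r$.

Choose $\lambda=C_1q\log(1/r)$ with $C_1$ large, and then $r_0$ small. The condition
$\ell^3\lambda^2r^H\le1$ holds, and the last term in Lemma~\ref{le:dec} is at most $pr$. Dividing
by $p$, we get $|K_{1,r/2}-K_{1,r}|\le Cq^5r^{1/4}\log^C(1/r)$. Now sum over $r$. \hfill$\Box$

\medskip
{\em Proof of Theorem~\ref{th:wil}.} The functions $K_{1,r}$ and $K_2$ are continuous by
dominated convergence. By Lemma~\ref{le:K1}, $K_1$ is a locally uniform limit of the $K_{1,r}$,
so it is continuous too. Call a quantity \emph{negligible} if it is $O(n^{-D_*-\kappa})$ for some
$\kappa>0$, and write $\approx$ for equality up to a negligible term.

\smallskip
\emph{Step 1: integrating out $N$.} Let
$M_n=-\inf\{\theta:\sup_tW_n(t,\theta)>q\}\in[-\infty,\infty]$. The shift by $\theta g_0$ adds
$\theta$ to $M_n$, so $M_n-N$ is independent of $N$. By monotonicity in $\theta$, the test rejects
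if $M_n>0$ and accepts if $M_n<0$. Its power is therefore $E\Phi(M_n-N)$.

From now on let $R=R(\cdot,-M)$, and put $s=n^\iota(\epsilon+\eta)\gamma$ with $\iota$ small. Since
$|M(R)-M|\prec\eta$, Lemma~\ref{le:exp} and (\ref{eq:Rbounds}) show that at $\theta=-M(R)\pm s$,
\[
 W_n(t,\theta)-q=w(t)\Big(V(t)+\frac{R(t)}{w(t)}-M(R)\pm s\Big)+O(n^{-2\iota/3}s)
\]
uniformly in $t$, with overwhelming probability. With the plus sign, this is positive at the
maximizer of $V+R/w$, by (\ref{eq:bulk}). With the minus sign, it is negative where
$w(t)\ge n^{-\iota/2}$, and it is below $-q/2$ elsewhere. Hence $|M_n-M(R)|\le s$ with
overwhelming probability, and
\begin{equation}
 P_c\big(\sup_tW_n(t)>q\big)\approx EF(R).
\label{eq:step1}
\end{equation}

\smallskip
\emph{Step 2: the linear term.} We show that
\begin{equation}
 E\big(\Gamma R(\hat t)\big)=-\frac{\epsilon^2}{12}E\,\Xi(S^{(n)})\approx
 \begin{cases}\epsilon^2pK_1&\text{for }D\le1/2,\\0&\text{for }D>1/2.\end{cases}
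\label{eq:step2}
\end{equation}
Let $r\in[1/n,n^{-\kappa}]$ be dyadic. Decompose $S^{(n)}-E(S^{(n)}\mid\cF_r)$ into martingale
differences along the dyadic scales from $r$ down to about $1/n$, and a last term containing all
finer scales. By (\ref{eq:holder}) and (\ref{eq:dec}),
\begin{equation}
 \big|E\,\Xi(S^{(n)})-E\,\Xi\big(E(S^{(n)}\mid\cF_r)\big)\big|
 \prec\max_{1/n\le u\le r}u^{(1-(3D-1)_+)/2}.
\label{eq:tele}
\end{equation}

If $D>1/2$, take $r\asymp n^{1/2-D}$. After multiplication by $\epsilon^2$, the right side of
(\ref{eq:tele}) is $O(\epsilon^2+n^{-H})$. The second expectation on the left contributes
$\prec\epsilon^2/r\asymp n^{-1/2}$, by (\ref{eq:holder}). All these terms are negligible.

If $D\le1/2$, take $r\asymp\epsilon^{1/2}$. The right side of (\ref{eq:tele}) is at most
$r^{1/4}$. Put $\zeta_i=E(\xi_i\mid\cF_r)$ and $s^2=\Var(\zeta_i)\le C\epsilon^2r^{-D}$. By
(\ref{eq:psi}),
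\begin{align*}
 E(\psi(\xi_i)\mid\cF_r)&=\Psi\big(\zeta_i/\sqrt{2-s^2}\big)-\zeta_i
 =-\tfrac1{12}(\zeta_i^3-3s^2\zeta_i)+O(s^5+|\zeta_i|^5),\\
 E(\psi'(\xi_i)\mid\cF_r)&=-\tfrac14(\zeta_i^2-s^2)+O(s^4+\zeta_i^4).
\end{align*}
By (\ref{eq:scales}), $\zeta_i/\epsilon-y_r(t)\prec n^{-1}r^{-1-D/2}$ for $t\in((i-1)/n,i/n]$. So
the densities of $E(S^{(n)}\mid\cF_r)$ and $S^r$ differ by
$\prec\epsilon^2r^{-3}\asymp\epsilon^{1/2}$. Now (\ref{eq:step2}) follows from Lemma~\ref{le:K1}.

For $D<1/2$ this completes the proof. Indeed, Lemma~\ref{le:taylor} with $R'=0$ and $s=1$ gives
$EF(R)=\Pi+E(\Gamma R(\hat t))$ up to an error $\prec\eta^2$, which is then negligible.

\smallskip
\emph{Step 3: decoupling.} From now on $D\ge1/2$, so that $\eta\asymp\delta$ and
$\gamma\asymp\delta^2$. Let $r=n^{D/4-1}$. Then $r^H$ and $\delta r^{1/2}$ are negligible. Let
$\omega'$ be an independent copy of $\omega$. Let $\tilde\omega$ equal $\omega'$ on $\{u\ge r\}$
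and $\omega$ on $\{u<r\}$. Denote by $\tilde\xi_i$, $\tilde S_3$ and $\tilde R$ the versions of
$\xi_i$, $S_3^{(n)}$ and $R^0$ computed from $\tilde\omega$. They are independent of $\cF_r$.

We apply (\ref{eq:poinc}) with $l=3$ to $\sum_{i\le k}(\psi(\xi_i)-\psi(\tilde\xi_i))$. The third
derivative of this sum is
\[
 \sum_{i\le k}\big(\psi'''(\xi_i)-\psi'''(\tilde\xi_i)\big)(\nabla\xi_i)^{\otimes3}
 +\sum_{i\le k}\psi'''(\tilde\xi_i)\big((\nabla\xi_i)^{\otimes3}-(\nabla\tilde\xi_i)^{\otimes3}\big).
\]
Since $\Cov(\xi_i,\tilde\xi_j)=(\rho-\rho_r)(i-j)$, its squared norm is at most
\[
 Cn\max_{i\le n}|\xi_i-\tilde\xi_i|^2\sum_{|j|<n}|\rho(j)|^3
 +Cn\sum_{|j|<n}\big|\rho(j)^3-(\rho(j)-\rho_r(j))^3\big|\prec n\,(nr)^{-D},
\]
by (\ref{eq:rho}) and $D\ge1/2$. With (\ref{eq:Rbounds}), this gives
$|R-\tilde R|_\infty\prec\delta^2+\delta(nr)^{-D/2}$. Lemma~\ref{le:taylor} now yields
\[
 EF(R)\approx EF(\tilde R)+E\big(\Gamma R(\hat t)\big)-E\big(\Gamma\tilde R(\hat t)\big).
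\]
We have $\Gamma\tilde R(\hat t)=-\frac{\epsilon^2}{12}\Xi_1(0,\tilde S_3)$. By (\ref{eq:dec}), the
last expectation is $\prec\delta r^{1/2}$, hence negligible.

In $F(\tilde R)$, replace $\omega$ by the noise that equals $\omega$ on $\{u\ge r\}$ and $\omega'$
on $\{u<r\}$. This noise is independent of $\tilde R$. The replacement leaves $N$ unchanged and
changes $B$ by $\prec r^H$, so its effect is negligible. In view of (\ref{eq:step1}) and
(\ref{eq:step2}), it remains to prove that
\begin{equation}
 EF(\tilde R)\approx\Pi+\delta^2pK_2\quad\text{when $\tilde R$ is independent of $\omega$.}
\label{eq:step4}
\end{equation}

\smallskip
\emph{Step 4: the quadratic term.} Let $2^j\asymp n^\kappa$ with $\kappa$ small, and let
$\tilde R_j=\sum_{i<2^j}\zeta_ie_i$ be the polygonal interpolation of $\tilde R$ at the multiples
of $2^{-j}$. Then $|\tilde R_j|_{1/2}\prec\delta$ and
$|\tilde R-\tilde R_j|_\infty\prec\delta2^{-j/2}$. The linear term in Lemma~\ref{le:taylor} has
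mean zero by independence, so $EF(\tilde R)\approx EF(\tilde R_j)$.

For a nonrandom polygon $f$, the Cameron--Martin formula gives
\[
 \Pi[f]:=EF(f)=E\big(1_{\{M>0\}}\,e^{\omega(g_f)-\|g_f\|^2/2}\big).
\]
Along every line, the derivative of order $l$ of $\Pi[\cdot]$ in direction $f$ is at most
$\sqrt{l!}\,\|g_f\|^l$ in absolute value. Hence
\[
 \Pi[f]=\Pi+\Pi'[f]+\tfrac12\Pi''[f,f]+O(\|g_f\|^3),
\]
with $\Pi'$ linear and $\Pi''$ bilinear. The covariances of $\psi(\xi_i)$ are $O(|k|^{-3/2})$ at
lag $k$. Therefore
\[
 \Cov(\tilde R(s),\tilde R(t))=\delta^2\big(\sigma^2(\min(s,t)-st)+O(n^{-1/2})\big).
\]
So the $\zeta_i$ are centered, and
$E\zeta_i\zeta_{i'}=\delta^2(\sigma^21_{\{i=i'\}}+O(2^jn^{-1/2}))$. For small $\kappa$ we obtain
\[
 EF(\tilde R_j)\approx\Pi+\frac{\sigma^2\delta^2}2\sum_{i<2^j}\Pi''[e_i,e_i].
\]

To identify $\Pi''$, write $\omega=\omega^\perp+Ng_0$. The Cameron--Martin formula and integration
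over $N$ give
\[
 \frac d{ds}\Pi[sf]=E\big(1_{\{M(sf)>0\}}\omega(g_f)\big)
 =E\int_{N-M(sf)}^\infty(\omega^\perp+zg_0)(g_f)\,\varphi(z)\,dz .
\]
At $s=0$, the derivative of $M(sf)$ is $f(\hat t)/w(\hat t)$, and
$\omega^\perp+(N-M)g_0=\omega^*$. Hence $\Pi''[f,f]=p\,E_Q(f(\hat t)\,\omega^*(g_f))$. Summing
over $f=e_i$ and using the tail bound for $\cB^*$ proves (\ref{eq:step4}). Since
$\epsilon^2=A^2n^{-D}$ and $\delta^2=A^{-2}n^{D-1}$, the theorem follows. \hfill$\Box$

\section{Deficiency of the Wilcoxon Change-Point Test for Gaussian LRD Data}\label{sec:def}

Fix a level $\alpha$ and a power $\beta$, with $0<\alpha<\beta<1$. For each $n$, both tests use
their exact critical value, namely the smallest number that the statistic exceeds with probability
at most $\alpha$ when $h=0$. Let $n_C(h)$ and $n_W(h)$ be the smallest sample sizes at which they
reach power $\beta$ against a shift $h>0$ at time $[n\tau]$.

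Since $\sup Z>0$ a.s., Theorem~\ref{th:cusum} shows that there are unique $q>0$ and $c>0$ with
$\Pi(q,0)=\alpha$ and $\Pi(q,c)=\beta$. With $Q$ taken at $(q,c)$, we define
\begin{equation}
 \Delta=\Delta(\alpha,\beta,\tau)=\frac2D\,\frac{K(q,0)-K(q,c)}{c\,E_Q\phi_\tau(\hat t)} .
\label{eq:Delta}
\end{equation}

\begin{theorem}\label{th:def}
Assume (\ref{eq:spec}). For all $0<D<1$, $0<\tau<1$ and $0<\alpha<\beta<1$,
\[
 n_W(h)-n_C(h)=(\Delta+o(1))\,n_C(h)^{\max(D,1-D)}\qquad\text{as }h\to0 .
\]
\end{theorem}

{\em Proof.} By Theorems~\ref{th:cusum} and~\ref{th:wil}, the critical values of the CUSUM test
and the Wilcoxon test are
\[
 q+o(n^{-D_*})\qquad\text{and}\qquad q+n^{-D_*}K(q,0)+o(n^{-D_*}).
\]
The power of each test is continuous and nondecreasing in $h$. For large $n$, it is therefore at
least $\beta$ exactly when $h\ge\epsilon\,c_{C,n}$, respectively $h\ge\epsilon\,c_{W,n}$, for
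certain numbers $c_{C,n}$ and $c_{W,n}$. The same two theorems give $c_{C,n}=c+o(n^{-D_*})$ and
\[
 c_{W,n}=c+n^{-D_*}\frac{K(q,0)-K(q,c)}{E_Q\phi_\tau(\hat t)}+o(n^{-D_*}).
\]
For fixed $n$ the power tends to at most $\alpha$ as $h\to0$, so $n_C$ and $n_W$ tend to infinity.
Put $n_0=(Ac/h)^{2/D}$. The condition $h\ge\epsilon\,c_{W,n}$ reads
\[
 n\ge n_0\,(c_{W,n}/c)^{2/D}=n_0\big(1+(\Delta+o(1))n^{-D_*}\big).
\]
Thus $n_W=n_0+(\Delta+o(1))n_0^{1-D_*}$. In the same way, $n_C=n_0+o(n_0^{1-D_*})$.
\hfill$\Box$

\medskip
We now evaluate $\Delta$ at small levels. Let $k_D$ be the multiple of
\[
 2x^{1-D}-(1+x)^{1-D}+(1-x)^{1-D},\qquad 0\le x\le1,
\]
that has integral $1$. It is nonnegative, by subadditivity of $x^{1-D}$, and it is not constant.
Jensen's inequality gives
\[
 \Lambda_D:=\frac14\int_0^1\big(k_D(x)^3+3k_D(x)^2\big)\,dx>1 .
\]

\begin{theorem}\label{th:sign}
Fix $\beta$ and $\tau$ in $(0,1)$, and let $\alpha\to0$. If $D>1/2$, then
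\[
 \Delta\longrightarrow\frac{\sigma^2}{A^2D\,(2^D-1)}>0 .
\]
If $D\le1/2$, then
\[
 \frac{\Delta}{\log(1/\alpha)}\longrightarrow
 \frac{4A^2(2^D-1)}{3D}\left(\frac1{\big(4\tau(1-\tau)\big)^2}-\Lambda_D\right).
\]
\end{theorem}

\begin{remark}{\rm
(i) Let $D\le1/2$ and $|\tau-\frac12|<\frac12(1-\Lambda_D^{-1/2})^{1/2}$. At every sufficiently
small level, the Wilcoxon test then needs \emph{fewer} observations than the CUSUM test, and the
saving is of exact order $n_C^{1-D}$. If the inequality for $\tau$ is strictly reversed, it needs
more observations, by an amount of the same order.
\\[1mm]
(ii) The reason is that ranks damp large differences. Under the null hypothesis, a large value of
the statistic is produced by a smooth, uneven drift of the noise. This is damped more than a step
of the same average height in the middle of the sample.
\\[1mm]
(iii) If we formally put $D=1$ and take independent data, then $A=1$ and $\sigma^2=\pi/3-1$.
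Theorems~\ref{th:def} and~\ref{th:sign} then read $n_W\sim(\pi/3)\,n_C$, which is the classical
efficiency $3/\pi$.
}\end{remark}

{\em Proof of Theorem~\ref{th:sign}.} We study $K$ at the null point $(q,0)$ and at the
alternative point $(q,c)$, as $q\to\infty$. An event is called \emph{typical} for $P$ or for $Q$
if its complement has probability $O(q^{-m})$ for every $m$.

\smallskip
\emph{Step 1: the sizes of $q$, $c$ and $p$.} We have
\[
 \sigma_t^2:=\Var Z(t)=t(1-t)\big(t^{1-D}+(1-t)^{1-D}-1\big)\le4t(1-t)\,\sigma_*^2,
\]
where $\sigma_*^2=\sigma_{1/2}^2=(2^D-1)/4$. By Gaussian concentration and the bound
$\alpha\ge P(Z(1/2)>q)$, we get $q^2\sim2\sigma_*^2\log(1/\alpha)$. The supremum of $Z+c\phi_\tau$
differs from $c\tau(1-\tau)$ by at most $|Z|_\infty$, so $c\,\tau(1-\tau)=q+O(1)$.

A shift of norm $s$ changes $|Z|_\infty$ by at most $s\sigma_*$, and likewise
$\sup(Z+c\phi_\tau)$. The Gaussian isoperimetric inequality (Borell, 1975) therefore shows that
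$\sigma_*\Phi^{-1}(1-\Pi)-q$ is nondecreasing in $q$. Hence
$p\ge\varphi(\Phi^{-1}(\Pi))/\sigma_*$, and so
\begin{equation}
 p(q,0)\ge\varphi(q/\sigma_*)/\sigma_*,\qquad p(q,c)\ge1/C .
\label{eq:plow}
\end{equation}
If $D\le1/2$, let $r$ be the largest dyadic number below $q^{-10}$. Lemma~\ref{le:K1} applies at
both points and gives $K_1=K_{1,r}+o(q^3)$.

\smallskip
\emph{Step 2: the law of $\omega^*$ under $Q$.} Fix $m$. By (\ref{eq:bulk}), outside an event of
probability $Ce^{-2mq^2}$ we have $|M-N|\le Cq$, $1/w(\hat t)\le C$ and $|B|_{1/2}\le Cq$. When
$|M-N|\le Cq$,
\[
 P(0\le M\le1/q\mid\omega-Ng_0)=\Phi(M-N)-\Phi(M-N-1/q)\ge\frac{\varphi(M-N)}{Cq}.
\]
For any event $\mathcal E$ determined by $\omega^*$, it follows that
\begin{equation}
 p\,Q(\mathcal E)\le Cq\,P\big(\mathcal E,\ 0\le M\le1/q,\ |B|_{1/2}\le Cq\big)+Cq\,e^{-mq^2}.
\label{eq:transfer}
\end{equation}
Let $\cT$ be $P$-typical. At the alternative point, (\ref{eq:plow}) and (\ref{eq:transfer}) show
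that, $Q$-typically,
\begin{equation}
 \omega^*=\omega'+\theta g_0\quad\text{for some }\omega'\in\cT,\ |\theta|\le1 .
\label{eq:alt}
\end{equation}

At the null point, define $g^t\in\cH$ by $Z(t)=\sigma_t^2\,\omega(g^t)$. On the event in
(\ref{eq:transfer}) we have $Z(\hat t)\ge q$. So $Z(t)\ge q-1/q$ at the point $t$ nearest to
$\hat t$ in a grid of mesh $q^{-5}$. If $|t-\frac12|>q^{-1/2}$, the probability of
$Z(t)\ge q-1/q$ is at most $C\varphi(q/\sigma_*)e^{-q/C}$. For the other grid points, the
Cameron--Martin formula gives
\[
 P\big(Z(t)\ge q-1/q,\ \omega-qg^t\notin\cT_t\big)\le C\varphi(q/\sigma_*)\,P(\cT_t^c)
\]
for any events $\cT_t$. Suppose that these are $P$-typical, uniformly in $t$. Sum over the grid
and use (\ref{eq:plow}). We find that, $Q$-typically, there is a grid point $t$ with
$|t-\frac12|\le q^{-1/2}$ and $|t-\hat t|\le q^{-5}$ such that
\begin{equation}
 \omega^*=\omega'+qg^t+\theta g_0\quad\text{for some }\omega'\in\cT_t,\ |\theta|\le1 .
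\label{eq:null}
\end{equation}

To compute $K_{1,r}$ and $K_2$ up to $o(1)$, it suffices to consider $Q$-typical events. Indeed,
both integrands $Y$ satisfy $\|Y\|_m\le(mq)^C$ for all $m\ge2$, and
$\|dQ/dP\|_2\le e^{Cq^2}$. H\"older's inequality with $m$ of order $q^2$ then gives
$E_QY^2\le q^C$.

\smallskip
\emph{Step 3: evaluation.} Let $y_r^t(s)=\Cov(y_r(s),Z(t))/\sigma_t^2$ be the function that the
shift by $g^t$ adds to $y_r$. The covariance of $y_r(s)$ and $y_r(s')$ is at most $C|s-s'|^{-D}$
in absolute value, and it does not depend on $r$ when $|s-s'|>Cr$. Hence, as $r\to0$ and
$t\to\frac12$, the function $y_r^t$ converges uniformly to
\[
 y(s)=\frac1{\sigma_*^2}\,\frac d{ds}\Cov\big(B(s),Z(\tfrac12)\big).
\]
So does the derivative of the function that this shift adds to $B$. The covariance function of $B$
shows that $y(\frac12\pm\frac x2)$ is a constant multiple of $\pm k_D(x)$. Since $g^{1/2}$ adds $1$
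to $Z(\frac12)$, we have $\int_{1/2}^1y=1$, and the constant is $2$. Therefore
\[
 \int_0^{1/2}\!\!\int_{1/2}^1(y(s')-y(s))^3\,ds'\,ds=16\Lambda_D .
\]

As typical events we take those on which $|B|_\infty$ and $|\cB|_\infty$ are at most $q^{1/4}$
and, when $D\le1/2$,
\[
 |S_3^r|_\infty\le q^{11/4},\qquad \sup_J\Big|\int_Jf\,\wick{y_r^l}\,ds\Big|\le q^{1/4}\quad(l=1,2).
\]
Here $J$ runs over intervals, and $f$ over the products of at most two of the functions $y_r^t$,
$v$ and $1_{(\tau,1]}$. By (\ref{eq:scales}), these chaos variables have $L^2$ norms
$O(r^{-1/4})=O(q^{5/2})$ and $O(\log q)$, respectively. The events are thus typical, by
hypercontractivity and a union bound over a grid of polynomial size.

Wick powers obey the binomial formula under shifts. In particular, $\cR(\hat t,-M;S^r)$ equals
$\cR(\hat t,0;S^r)$ computed from $\omega^*$. Also, $\hat t$ maximizes $Z+c\phi_\tau$ computed
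from $\omega^*$.

Under (\ref{eq:alt}), it follows that $\hat t\to\tau$, that $\cB^*(\hat t)=o(q)$, and that
\[
 \cR(\hat t,-M;S^r)=c^3\phi_\tau(\hat t)+o(q^3)=\frac{q^3}{(\tau(1-\tau))^2}+o(q^3).
\]
In particular, $c\,E_Q\phi_\tau(\hat t)\sim q$.

Under (\ref{eq:null}), we get $\cR(\hat t,-M;S^r)=16\Lambda_Dq^3+o(q^3)$. Moreover,
$\langle g^t,g_{e_i}\rangle=e_i(t)/\sigma_t^2$, so that
\[
 \cB^*(\hat t)=\frac q{\sigma_t^2}\sum_ie_i(\hat t)e_i(t)+o(q)=\frac q{4\sigma_*^2}+o(q).
\]
Altogether,
\begin{align*}
 K_1(q,0)-K_1(q,c)&=\frac{4q^3}3\left(\frac1{(4\tau(1-\tau))^2}-\Lambda_D+o(1)\right)
 &&(D\le1/2),\\
 K_2(q,0)-K_2(q,c)&=\frac{\sigma^2q}{8\sigma_*^2}\,(1+o(1))&&(D\ge1/2).
\end{align*}
Inserting these into (\ref{eq:Delta}) proves the theorem. \hfill$\Box$

\section{ARE of the Wilcoxon Change-Point Test for Non-Gaussian LRD Data}\label{sec:are}

For non-Gaussian noise, the two tests in general differ already at first order. Let the noise be
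$G(\xi_i)$, where $\rho(k)=k^{-D}L(k)$ with $0<D<1$ and $L$ slowly varying. Let $G$ be strictly
monotone, and let $G(\xi_1)$ have mean zero, finite variance, distribution function $F$ and a
bounded density $f$. In this case, Theorem~4.2 in the arXiv version of Dehling, Rooch and Taqqu
(2017) states that the ARE of the Wilcoxon test with respect to the CUSUM test is
\begin{equation}
 {\rm ARE}=\Big(2\sqrt\pi\,\big|E\big(\xi_1G(\xi_1)\big)\big|\int_\R f^2(x)\,dx\Big)^{2/D}.
\label{eq:are}
\end{equation}
The following is the LRD counterpart of the bound $108/125$ of Hodges and Lehmann (1956) for
independent data.

\begin{theorem}
Under these assumptions, ${\rm ARE}\ge(8/9)^{1/D}$. Equality holds if and only if $G(x)$ is a
multiple of $\Phi(x/\sqrt2)-\frac12$.
\end{theorem}

{\em Proof.} By symmetry we may assume that $G$ is increasing. Put $I=\varphi\circ\Phi^{-1}$. Then
\[
 E\big(\xi_1G(\xi_1)\big)=\int_\R E\big(\xi_1\,1_{\{G(\xi_1)>x\}}\big)\,dx=\int_\R I(F(x))\,dx .
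\]
By the Cauchy--Schwarz inequality,
\[
 \int_\R I(F)\int_\R f^2\ge\Big(\int_0^1\sqrt{I(u)}\,du\Big)^2
 =\Big(\int_\R\varphi^{3/2}\Big)^2=\frac2{3\sqrt{2\pi}} .
\]
So the bracket in (\ref{eq:are}) is at least $\sqrt{8/9}$. Equality holds exactly when $f$ is
proportional to $\sqrt{I(F)}$. Since $F\circ G=\Phi$, this means that $G$ is a primitive of a
multiple of $\sqrt\varphi$. The corresponding density $f$ is bounded, so the bound is attained.
\hfill$\Box$

\end{document}
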